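# Sharp linear bounds for the normal covering numbers of the symmetric and alternating groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let γ(G) be the least number of proper subgroups whose conjugates cover G. We prove that the lower limits of γ(A_n)/n over odd n, of γ(A_n)/n over even n, and of γ(S_n)/n over odd n are 4/15, 1/6 and 1/6. These are the three limits in Kourovka Problem 20.17 left open by Eberhard and Mellon. We also determine γ(A_n) asymptotically for odd multiples of 3. Finally, we prove the exact formula for γ(S_n) conjectured by Bubboloni, Praeger and Spiga for every sufficiently large even n whose odd part is composite.

## 1. Introduction

### Previous results

For G = S_n with n even, or G = A_n with n odd, Bubboloni, Praeger and Spiga [3] proved that γ(G) ≥ (0.1144… − o(1))n. The best results known before the present paper are due to Eberhard and Mellon [5]. Problem 20.17 of the Kourovka Notebook asks for the upper and lower limits of γ(G)/n in the four families below. They found all four upper limits, and obtained the middle column for the lower limits.

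| Family | liminf γ(G)/n in [5] | This paper |
|---|---|---|
| S_n, n even | 1/6 | formula for γ(S_n) (Theorem C) |
| A_n, n odd | in [1/6, 4/15] | **4/15** |
| S_n, n odd | in [1/12, 1/6] | **1/6** |
| A_n, n even | in [1/18, 1/6] | **1/6** |

They also proved that γ(A_n) ≥ n/3 − O(np^{−1/3} + n^{2/3+o(1)}) for odd n with least prime factor p, and that γ(S_n) = ⌊n/4⌋ + 1 when n > 36 is a power of 2 or twice a prime.

We use two known upper bounds. Suppose that G = S_n with n even or G = A_n with n odd, and that p₁ < p₂ are the two least primes dividing n. Then ([2, Proposition 3.1]; see also [5, §2])

$$\gamma(G)\le \frac n2\Big(1-\frac1{p_1}\Big)\Big(1-\frac1{p_2}\Big)+2. \tag{1}$$

In the other two families, if 3 | n then [5, §2]

$$\gamma(G)\le n/6+\varphi(n)/2+\omega(n)+1, \tag{2}$$

where ω(n) counts the prime divisors of n. Equality in (1) for S_n was conjectured in [2] whenever n is neither a prime power nor a product of two primes. Maróti disproved this for odd n, and [3, §2] leaves the even case open.

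### New results

**Theorem A.** If G = S_n with n odd or G = A_n with n even, then γ(G) ≥ (1/6 − o(1))n.

**Theorem B.** For odd n > 3, let p be the least member of the set consisting of the prime divisors ≥ 5 of n, together with the number 6 if 9 | n. Then, uniformly in n,

$$\gamma(A_n)\ge \frac n3\Big(1-\frac1p\Big)-o(n).$$

If 3 | n, equality holds up to o(n).

**Theorem C.** Let n be even and not a power of 2, with least odd prime divisor p. If n is sufficiently large and p ≤ n^{2/3}, then

$$\gamma(S_n)=\frac n4\Big(1-\frac1p\Big)+2.$$

This applies in particular when the odd part of n is composite. If p > n^{2/3}, the formula holds with error at most n^{o(1)}.

Theorem A and (2), applied to multiples of 3 with φ(n)/n → 0, give the two limits 1/6. Theorem B gives the limit 4/15, attained along odd multiples of 15. Together with [5], this completes the solution of Problem 20.17. Theorem B also shows that prime powers matter: γ(A_n) ∼ 5n/18 for odd n with 9 | n and 5 ∤ n.

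The reduction to additive combinatorics in §2 is due to Eberhard and Mellon. Our main new tool is a Cauchy–Davenport inequality with a coprimality condition (§3). Its proof by induction on primes is in the spirit of the local arguments of Li–Pan and Shao for density versions of Vinogradov's theorem. As in [3, 5], the results depend on the classification of finite simple groups, through Lemma 2.1.

## 2. From coverings to sets of integers

Write Z_m = ℤ/mℤ. A *triple* in Z_m means (x,y,z) with x+y+z = 0. It is *primitive* if gcd(x,y,z,m) = 1.

A partition of n is *coprime* if its parts have gcd 1. It is *exceptional* if it is coprime and is the cycle type of an element of a transitive group not containing A_n.

**Lemma 2.1** (cf. [1, §4], [5, §§3, 5]).

(a) For k = 3, 4 there are at most n^{k−2+o(1)} exceptional partitions with k parts.

(b) All but O(log² n) exceptional partitions with three parts have the form (ei, e(b−i), n−eb), where b | n and 0 < i < b < n. Call the first two parts *leading*. A given integer is a leading part of at most n^{o(1)} such partitions.

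*Proof.* The types occurring in primitive groups are listed in [5, Lemma 3.2], following work of Guest, Morris, Praeger and Spiga. The list has O(log² n) entries for k = 3 and O(n) entries for k = 4.

Suppose a permutation preserves a system of blocks of size b. Group its k cycles into j cells, according to the cycles induced on the blocks. A cell meeting e blocks has total length eb, and e divides each of its cycle lengths.

If j = 1 then n/b divides all parts, and if j = k then b does. So 1 < j < k for a coprime partition. Given b and the grouping, there are at most (n/b)^{j−1}b^{k−j} ≤ n^{k−2} possibilities. For k = 3 they have the stated form. The divisor bound finishes both parts. ∎

Take a minimal covering of G ∈ {S_n, A_n}. Up to conjugacy, enlarge each intransitive member to G ∩ P_x, where P_x = S_x × S_{n−x}. Let K be the set of the resulting numbers x and n−x, and put X = {1,…,n−1} ∖ K. Then

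$$X=n-X,\qquad |K|\le 2\gamma(G).$$

Put k = 3 for S_n with n even and for A_n with n odd, and k = 4 otherwise. A permutation with k cycles lies in G, but in no proper subgroup of G containing A_n. Hence:

> **(∗)** A coprime partition of n into k parts, all of whose nonempty proper subsums lie in X, is exceptional.

When k = 3 we regard X as a subset of Z_n. Every triple in X, or its negative, is then represented by a partition of n.

## 3. A Cauchy–Davenport inequality for primitive triples

For real p ≥ 5 define

$$R_p=\{(\alpha_1,\alpha_2,\alpha_3)\in[0,1]^3:\ \alpha_1+\alpha_2+\alpha_3+(p-2)\min(\alpha_1,\alpha_2,\alpha_3,1/p)\le2\}.$$

This set is closed under decreasing coordinates, and it contains every point with a zero coordinate. A point of R_p with all coordinates at least 1/p has coordinate sum at most 1 + 2/p.

Put ψ_N(x) = min(x, Nx). Let N ≥ p−1, 0 ≤ τ ≤ 1/p, and Λ = 2 − (p+1)τ, so that Λ ≥ 1−τ. Every point of R_p satisfies

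$$\sum_{i=1}^3\psi_N\Big(\frac{\alpha_i-\tau}{\Lambda}\Big)\le1. \tag{3}$$

Indeed, Σψ_N(α_i−τ) ≤ Σ(α_i−τ) + (p−2)(min(α₁,α₂,α₃,τ) − τ) ≤ Λ.

**Lemma 3.1.** Let q be prime and a, b, c: Z_q → [0,1]. Suppose that either

(i) q ≥ p, and (a(x),b(y),c(z)) ∈ R_p for every triple other than (0,0,0); or

(ii) q = 3, p ≤ 6, and the same holds for every triple.

Then the vector of means (𝔼a, 𝔼b, 𝔼c) lies in R_p.

*Proof.* Take N = q−1 in case (i) and N = 5 in case (ii). Let τ = min(𝔼a, 𝔼b, 𝔼c, 1/p). The functions u = (a−τ)/Λ, v = (b−τ)/Λ, w = (c−τ)/Λ are at most 1 and have nonnegative means. We must show that Σu + Σv + Σw ≤ q.

List the values of ψ_N(u) as U₀ ≥ … ≥ U_{q−1}, and define V_j and W_k similarly. Let r, s, t be the last indices at which U, V, W are nonnegative. By symmetry assume r ≤ s ≤ t.

Let S₊ be the sum of the nonnegative entries of the three lists. Let S₋ be the sum of the absolute values of the negative entries. Then Σu + Σv + Σw = S₊ − S₋/N. Put E = S₊ − q. We may assume E > 0, and must prove

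$$S_-\ge NE. \tag{4}$$

By the Cauchy–Davenport theorem, if three nonempty subsets of Z_q have total size at least q+2, their product contains a triple. If the total size is at least q+3, it contains a nonzero triple: first delete 0 from a set of size at least two. Applying this to the positions of the largest entries, and using (3), gives

$$U_i+V_j+W_k\le1 \tag{5}$$

whenever i+j+k ≥ N+1 in case (i), and whenever i+j+k ≥ 2 in case (ii).

**Proof in case (ii).** If (r,s,t) = (0,0,1), each of the five negative entries satisfies (5) together with the last nonnegative entries of the other two lists. Each therefore has absolute value at least E, which gives (4).

In all other cases S₊ ≤ 3. To see this, apply (5) at the following indices and bound the remaining entries by 1:

- for t = 0, use none;
- for s = t = 1, use (0,1,1), and also (1,0,1) if r = 1;
- for t = 2, use (0,0,2), also (min(r,1),1,1) if s ≥ 1, and also (r,2,0) if s = 2.

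**Proof in case (i).** Here N ≥ 4 is even. Put D = r+s+t−N. There are N+D+3 nonnegative entries and 2N−D negative entries. Call a negative entry *deep* if it is not the first negative entry of its list. There are at least 2N−D−3 deep entries.

Write [i,j,k] for the inequality U_{r−i} + V_{s−j} + W_{t−k} ≤ 1. It is valid when i+j+k ≤ D−1. The *saving* of a collection of these inequalities is the number of distinct nonnegative entries that occur, minus the number of inequalities.

Suppose the saving is D+2. Adding the inequalities, and bounding the unused nonnegative entries by 1, gives

$$E+(\text{repeated occurrences of nonnegative entries})\le\sum|\text{negative entries used}|. \tag{6}$$

*Case 1: D ≤ −1.* If D ≤ −2 then E ≤ 0. If D = −1, the single inequality [−g,0,0] with g ≥ 2, or a permutation of it, shows that each deep entry has absolute value at least E. There are at least 2N−2 ≥ N deep entries.

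*Case 2: D = 0.* Partition the negative entries into the N pairs

$$\{U_{r+l},V_{N+1-l}\}_{1\le l\le t},\qquad \{V_{s+l},W_{N+1-l}\}_{1\le l\le r},\qquad \{W_{t+l},U_{N+1-l}\}_{1\le l\le s}.$$

A pair of the first kind is {U_{r+g}, V_{s+g′}} with g+g′ = r+t+1 ≥ 3. For the other kinds, when they occur, the corresponding sums are r+s+1 ≥ 3 and s+t+1 ≥ 3. So every pair contains a deep entry. Also, the list not involved in the pair has at least two nonnegative entries.

Up to permuting coordinates, use [−g,0,1] and [0,−g′,0], where g ≥ 2. The saving is 2, so each pair contributes at least E to S₋.

*Case 3: r ≥ 2 and D ≥ 4.* Since 6 ≤ D+2 ≤ r+s+2, we can choose 3 ≤ l ≤ m with l ≤ r+1, m ≤ s+1 and l+m = D+2. Use

$$[l-1,0,m-2],\qquad[0,1,m-1],\qquad[\min(j-1,l-2),\,j,\,m-1-j]\quad(2\le j<m).$$

These m valid inequalities contain l+2m distinct nonnegative entries and no negative entry. So E ≤ 0 by (6).

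*Case 4: r ≥ 1 and 1 ≤ D ≤ min(3, r+1).* Suppose W_{t+g} is deep. Then t ≤ N−2, so r+s ≥ D+2 and hence s ≥ D. The inequalities

$$[0,j,D-1-j]\quad(0\le j<D),\qquad [1,D,-g]$$

have saving D+2, so |W_{t+g}| ≥ E.

We also have t ≥ ⌈(N+D)/3⌉ ≥ D and r ≥ max(1, D−1). So the same argument applies to deep entries of U and V, with W in the middle role.

This proves (4) whenever there are at least N deep entries. That leaves only N = 4 and the three patterns below. In the table, *ijk* denotes (5) at the indices i, j, k.

| (r,s,t) | Inequalities | Extra bounds |
|---|---|---|
| (1,2,3) | 122, 122, 113, 113, 023, 023, 401, 302, 212, 041 | 10 |
| (2,2,2) | 122, 122, 212, 212, 221, 221, 410, 041, 104, 311 | 10 |
| (2,2,3) | 221, 212, 212, 122, 122, 113, 113, 203, 023, 401, 041 | 9 |

In each row, every negative entry occurs at most once and every nonnegative entry at most four times. Add the stated number of bounds "entry ≤ 1", so that every nonnegative entry occurs exactly four times. This gives 4S₊ − S₋ ≤ 20, which is (4).

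*Case 5: r = 0 and D = 1.* Now 1 ≤ s ≤ N−2 and t ≥ 3. Use [0,0,0] together with each of the following collections, and apply (6):

- [−2,1,1] and [0,−2,2] give E + U₀ ≤ |U₂| + |V_{s+2}|;
- [−3,1,2] and [0,−1,1] give E + U₀ ≤ |U₃| + |V_{s+1}|;
- [−i,1,1] gives E ≤ |U_i|, for each 2 ≤ i ≤ N.

Hence S₋ ≥ (N−1)E + 2U₀. Since Σu ≥ 0, we also have NU₀ ≥ Σ_{i≥1}|U_i| ≥ (N−1)E. So 2U₀ ≥ E, and (4) follows.

*Case 6: r ≤ 1 and m := D−r+1 ≥ 3.* This is the only remaining case. Note that m = s+t−N+1 ≤ s+1. Let Y + N + 1 be the sum of the nonnegative entries of V and W. It suffices to prove Y ≤ −Σu.

Split {0,…,m−1} into consecutive blocks of length at most N. For a block {j₀,…,j₀+i−1}, use

$$[r,j,m-2-j]\quad(j_0\le j<j_0+i-1),\qquad[r-i,\ j_0+i-1,\ m-1-j_0].$$

Altogether these use each of the last m nonnegative entries of V and of W once. Bounding the other N+1−m nonnegative entries of V and W by 1 gives

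$$Y\le-\sum_{\text{blocks}}\big((i-1)U_0+U_i\big),\qquad i=\text{length of the block}. \tag{7}$$

Suppose r = 0. Put μ = −(U₁+…+U_N)/N, so that Σu = U₀ − μ ≥ 0. For m = 3, a single block gives Y ≤ −2U₀ + |U₃|, and |U₃| ≤ Nμ/(N−2) ≤ 2μ. For m ≥ 4, averaging (7) over all splittings into two blocks gives

$$Y\le-(m-2)U_0-\frac2{m-1}\sum_{i=1}^{m-1}U_i\le-2U_0+2\mu.$$

In both cases Y ≤ −2Σu ≤ −Σu.

Suppose r = 1. Take one block of length 1, 2 or 3, and let all other blocks have length 1. Since U₁ ≥ 0, this gives

$$Y\le-3U_1,\qquad Y\le-U_0-U_1-U_2,\qquad Y\le-2U_0-U_3\le-2U_0-U_i\quad(3\le i\le N).$$

Adding these N inequalities and using U₀ ≥ U₁ ≥ 0, we get

$$NY\le-(2N-3)U_0-4U_1-\sum_{i\ge2}U_i\le-N\sum u.\qquad∎$$

Call m *p-good* if it is odd, each of its prime divisors other than 3 is at least p, and p ≤ 6 in case 3 | m. For a set Π of prime divisors of m, call a triple *Π-primitive* if no prime in Π divides all three coordinates.

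**Theorem 3.2.** Let m be p-good, and let Π be a set of prime divisors ≥ 5 of m. Let a, b, c: Z_m → [0,1] satisfy (a(x),b(y),c(z)) ∈ R_p for every Π-primitive triple. Then (𝔼a, 𝔼b, 𝔼c) ∈ R_p.

*Proof.* We use induction on m, the case m = 1 being trivial. Take a prime q | m and a triple modulo q, required to be nonzero if q ∈ Π. Represent it by integers i, j, k with sum zero, each divisible by every prime of Π∖{q}.

The functions a(i+qx), b(j+qy), c(k+qz) on Z_{m/q} satisfy the hypothesis with Π∖{q}. So their vector of means lies in R_p. Now apply Lemma 3.1 to the means of a, b, c on the residue classes modulo q. ∎

In particular, if A×B×C contains no Π-primitive triple, then the vector of densities of A, B, C lies in R_p.

We need a robust version. For this we use Green's removal lemma [6, Theorem 1.5]: for each η > 0 there is δ₀ > 0 such that, if three subsets of a finite abelian group H support at most δ₀|H|² zero-sum triples, then deleting at most η|H| elements from each destroys all those triples.

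**Proposition 3.3.** For every η > 0 there is δ > 0, independent of p and m, with the following property. Let m be p-good, and let Π consist of all its prime divisors ≥ 5. Let A₁, A₂, A₃ ⊆ Z_m have densities α_i and support at most δm² Π-primitive triples. Then ((α_i−η)₊)_{i≤3} ∈ R_p.

*Proof.* Put L = ⌈2/δ₀⌉ and δ = δ₀/(2(L!)²). Let Q be the product of the primes in Π that are at most L.

A primitive triple modulo Q lifts to (m/Q)² triples in Z_m. The proportion of these that are not Π-primitive is at most Σ_{ℓ>L} ℓ^{−2} ≤ δ₀/2. So the corresponding three fibres of the A_i support at most δ₀(m/Q)² triples in all.

Let a_i(t) be the density of A_i in the class t modulo Q. Apply the removal lemma in Z_{m/Q}, and then Theorem 3.2 with the empty set of primes. This shows that the functions (a_i−η)₊ take values in R_p on every primitive triple of Z_Q. Theorem 3.2 on Z_Q finishes the proof. ∎

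## 4. Proof of Theorem B

By (∗) and Lemma 2.1, the symmetric set X ⊆ Z_n contains o(n²) primitive triples. Fix η > 0, let n be large, and put μ = 1/3 + 2/(3p). We show that X has density at most μ + η. The lower bound then follows from 2γ(A_n) ≥ n−1−|X|.

Note that (α,α,α) ∈ R_p implies α ≤ μ. If 3 ∤ n, the claim is therefore immediate from Proposition 3.3.

Suppose 3 | n. Let α_i be the density of X in the class i modulo 3, and put β_i = (α_i−η)₊. By symmetry β₁ = β₂. The number n/3 is p-good. Identify residue classes with Z_{n/3} as in the proof of Theorem 3.2, and apply Proposition 3.3 to the class patterns (1,1,1) and (0,1,2). This gives

$$\beta_1\le\mu,\qquad(\beta_0,\beta_1,\beta_1)\in R_p.$$

If β₀ and β₁ are both at least 1/p, then β₀+2β₁ ≤ 1+2/p = 3μ. The same bound is trivial if β₁ ≤ 1/p. It follows from β₁ ≤ μ if β₀ ≤ 1/p. This proves the claim.

It remains to prove the upper bound when 3 | n. If p is prime, it is (1).

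If p = 6, then 9 | n. Take the intersections with A_n of S₃ wr S_{n/3} and of all P_x with x < n/2 and x ≡ 0, ±2, ±4 (mod 9). These are 5n/18 + O(1) subgroups. Each is normalised by an odd permutation, so it suffices to cover cycle types.

The wreath product covers the types with all parts divisible by 3. Any other even permutation has at least three cycles. Merge its cycle lengths into three parts, not all divisible by 3. If all three parts lay in {±1, ±3} modulo 9, their sum, being divisible by 3, would be ±3 modulo 9. This is impossible, so one of the chosen P_x covers the type. ∎

## 5. Proof of Theorem A

By (∗) and Lemma 2.1, it suffices to prove the following. It determines the optimal constant in the coprime-cube-free problem of [5].

**Theorem 5.1.** Let X ⊆ {1,…,n−1} satisfy X = n−X. Suppose that only o(n³) coprime partitions of n into four parts have all their nonempty proper subsums in X. Then |X| ≤ (2/3 + o(1))n.

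Each z ∈ X will give a subset of Z_z with few primitive triples. Such a set can have density above 1/3 when z has small prime factors. The next lemma lets us eliminate those primes one at a time.

**Lemma 5.2.** Let Q have least prime divisor P ≥ 5, and put ρ = ∏_{ℓ<P}(1−1/ℓ), the product being over primes. Let f: Z_P → [0,1] have sum 1. Suppose that g: Z_Q → [0,1] satisfies:

(a) g(x)+g(y)+g(z) ≤ 1 for every primitive triple on which all three values are positive;

(b) g(x) ≤ M(x) := 1 − 2ρ + 2ρf(x mod P) for every x.

Then 𝔼g ≤ 1/3.

*Proof.* **Suppose P = 5**, so that M = 1/3 + 2f/3. Choose a random primitive triple (x,y,z) as follows. Independently for each prime ℓ | Q, with probability 3/ℓ choose a uniform triple modulo ℓ with exactly one zero coordinate. Otherwise choose a uniform triple with no zero coordinate. Then lift uniformly to a triple in Z_Q.

Each coordinate is uniform on Z_Q. Modulo 5, every nonzero triple has probability 1/20 or 1/30. So, given one coordinate, another takes any specified value modulo 5 with probability at most 1/4. Hence 𝔼(M(y) | x) ≤ 1/2, and likewise for the other pairs of coordinates.

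Let h be the indicator function of {g = 0}. Using (a), (b) and M ≥ 1/3, and checking each possible number of zeros of g, we have

$$g(x)+g(y)+g(z)-1\le\sum_{\rm cyclic}h(x)\big(M(y)+M(z)-1\big).$$

The right side has nonpositive expectation, so 𝔼g ≤ 1/3.

**Suppose P ≥ 7.** Put N = P−1 and c = 1−2/N ≥ 2/3. For s ∈ [0,1], let λ(s) be the density of {g > s}, and put u(s) = (Pλ(s)−1)/N. Then u is nonincreasing and at most 1. Since 𝔼g = ∫₀¹λ, we must prove ∫₀¹u ≤ c/3.

By (a), Theorem 3.2, and (3) with τ = 1/P,

$$\sum_{i=1}^3\psi_N(u(s_i))\le1\qquad\text{whenever }s_1+s_2+s_3\ge1. \tag{8}$$

Since ρ ≥ ∏_{j=2}^{P−1}(1−1/j) = 1/N, condition (b) gives g ≤ c + (1−c)f. Thus ∫_c^1 λ ≤ (1−c)/P, that is,

$$\int_c^1u\le0. \tag{9}$$

Choose σ ∈ [0,1] such that u ≥ 0 on [0,σ) and u < 0 on (σ,1]. If ξ is uniform on [0,1], then ξ, {ξ+1/2} and 1−{2ξ} are uniform and have sum 3/2; here braces denote fractional parts. Rescaling them and using (8) gives

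$$\int_Iu\le|I|/3\quad\text{for every interval }I\subseteq[0,\sigma]\text{ with midpoint at least }1/3. \tag{10}$$

If σ ≥ 2/3, apply (10) to [0, min(σ,c)]. The rest of the integral is nonpositive, by (9) or by the choice of σ, and we are done.

If σ < 2/3, put a = min(σ, 2/3−σ), so that 1−2a ≥ σ. For 0 < s < a, (8) gives 2u(s) + Nu(1−2s) ≤ 1. Therefore

$$u(s)+2u(1-2s)\le(1-4/N)u(s)+2/N\le c.$$

Integrating gives ∫₀^a u + ∫_{1−2a}^1 u ≤ ca. Also u < 0 on (σ, 1−2a). If σ ≤ 1/3, this finishes the proof. Otherwise (10) gives ∫_a^σ u ≤ (2/3)(1/3−a) ≤ c(1/3−a), and the total is again at most c/3. ∎

*Proof of Theorem 5.1.* Let K be the complement of X in {1,…,n−1}. Suppose that |K| ≤ (1/3−4ε)n along a sequence n → ∞, for some fixed ε > 0.

Put Δ(z) = z/3 − |K∩(0,z)|. By symmetry, Δ(z) + Δ(n−z) ≥ 4εn. Divide {1,…,n−1} into O(1/ε) intervals of length at most εn. Let J be the union of those intervals that contain a point with Δ ≥ 2εn. Then:

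- every z ∈ J has Δ(z) ≥ εn, and hence z ≥ 3εn;
- for every z, at least one of z and n−z lies in J.

For z ∈ X define the symmetric set

$$Y_z=\{0<y<z:\ y\in X,\ z-y\in X\}\subseteq Z_z.$$

Up to sign, a primitive triple in Y_z is represented by positive integers with a+b+c = z. Then (a,b,c,n−z) is a coprime partition with all its nonempty proper subsums in X. So, for all but o(n) elements z ∈ X, the set Y_z has o(n²) primitive triples, uniformly in z. Call these elements *typical*.

For primes P ≥ 5 we prove the following statement by downward induction.

> **C(P).** Only o(n) elements of X ∩ J have no prime divisor less than P.

*Base case.* Fix a prime L > 2/ε. For z ∈ X∩J, the density of Y_z is at least 1/3 + 2ε − o(1). If z is typical and has no prime divisor less than L, Proposition 3.3 bounds that density by 1/3 + 2/(3L) + o(1). So no such z exists for large n, and C(L) holds.

*Inductive step.* Let 5 ≤ P < L, and assume the statement for the next prime after P. Suppose that C(P) fails. Then, along a subsequence, there are ≫ n typical z ∈ X∩J with least prime divisor P.

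Write z = Qm, where the prime divisors of Q are less than L and those of m are at least L. The sum of 1/Q over all possible Q converges. So we can choose such a z with Q bounded, and hence with m ≫ n.

Let k(t) = |{y ∈ K∩(0,z): y ≡ t mod Q}|/m. Then 𝔼k ≤ 1/3 − ε. Define

$$g(t)=\big(1-k(t)-k(-t)-3\varepsilon/2\big)_+ ,$$

so that 𝔼g ≥ 1/3 + ε/2. We obtain a contradiction by checking the hypotheses of Lemma 5.2 for large n.

For (a), identify Z_z with Z_Q × Z_m. The fibre of Y_z over t has density α(t) ≥ 1 − k(t) − k(−t) − o(1). If g(t) > 0, it follows that α(t) − ε/2 ≥ g(t) + 1/L.

The fibres over a primitive triple (t₁,t₂,t₃) support o(m²) primitive triples of Z_m. If all g(t_i) are positive, Proposition 3.3 with p = L and η = ε/2 gives Σ(g(t_i) + 1/L) ≤ 1 + 2/L. This proves (a).

For (b), the induction hypothesis and symmetry show that K contains all but o(n) of the following integers:

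- those y ∈ J with no prime divisor ≤ P;
- those y ∉ J for which n−y has no prime divisor ≤ P.

Let ν be the proportion of (0,z) lying in J. The set J is a union of boundedly many intervals. The number Q is divisible by P and coprime to all smaller primes. Hence

$$k(t)\ge\rho\,(1-f_0(t))-o(1),\qquad f_0(t)=\nu\,\mathbf 1_{P\mid t}+(1-\nu)\,\mathbf 1_{P\mid n-t}.$$

So (b) holds with f(t) = (f₀(t)+f₀(−t))/2. Lemma 5.2 now gives 𝔼g ≤ 1/3, a contradiction. This proves C(P).

*Conclusion.* By C(5), the set K contains all but o(n) of the y ∈ J coprime to 6. It also contains all but o(n) of the y ∉ J with n−y coprime to 6. Thus |K| ≥ n/3 − o(n), contrary to assumption. ∎

## 6. Proof of Theorem C

The upper bound is (1). Take X as in §2, regarded as a subset of Z_n, and put M = n/(2p). By (1),

$$|X|\ge n/2+M-5. \tag{11}$$

Call (x,y) ∈ X² *bad* if x+y ∈ X and gcd(x,y,n) = 1. Up to sign, (x,y,−x−y) is then an exceptional partition. In Lemma 2.1(b) only one part is not leading, and that part is not a unit modulo n. Consequently:

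- each unit lies in at most n^{o(1)} bad pairs;
- each A ⊆ X contains at most |A|n^{o(1)} bad pairs.

If X contains a unit x, then 2|X| − n ≤ |X∩(X−x)| ≤ n^{o(1)}, and so γ(S_n) ≥ n/4 − n^{o(1)}. If X contains no unit, then γ(S_n) ≥ φ(n)/2. For p > n^{2/3} we have φ(n)/2 = (n/4)(1−1/p). This proves the last assertion of the theorem.

From now on p ≤ n^{2/3} and n is large. Then M ≥ n^{1/3}/2, so by (11) the set X contains no unit. Put ξ = M^{−1/3}. In Steps 1–3, ℓ ranges over the odd prime divisors of n.

### Step 1: Removing atypical elements

The set X has at most ω(n)M odd elements. Discard those that form bad pairs with more than M^{1/2} odd elements. At most M^{1/2+o(1)} are discarded.

Let A be the set of remaining odd elements of X, and let B be the set of even residues outside X. By (11),

$$|A|-|B|\ge(1-\xi)M. \tag{12}$$

For x ∈ A, all but M^{1/2} of the y ∈ A with gcd(x,y,n) = 1 satisfy x+y ∈ B. Therefore

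$$\frac2n\,\big|\{y\in A:\gcd(x,y,n)>1\}\big|\ge\frac{1-2\xi}p. \tag{13}$$

Put h(x) = ∏_{ℓ | x}(1−1/ℓ). For odd x, this is the proportion of odd y with gcd(x,y,n) = 1. Thus, for x ∈ A,

$$\frac1{\omega(n)+1}\le h(x)\le1-\frac{1-2\xi}p. \tag{14}$$

### Step 2: Choosing a prime q

If p = 3, take q = 3. Otherwise choose an odd prime q | n that maximises the density of A among the odd multiples of q. In either case call this density ρ, and put

$$\kappa=q/p\ge1,\qquad\theta=\prod_{\ell\ne q}\Big(1+\frac1{\ell(\ell-1)}\Big)-1.$$

Suppose p ≥ 5. Then ρ > 0. For x ∈ A divisible by q, the left side of (13) is at most ρ/q + Σ_{ℓ | x, ℓ≠q} ρ/ℓ. The proportion of these x divisible by a given ℓ ≠ q is at most 1/(ρℓ). Averaging over x gives

$$\frac{1-2\xi}p\le\frac\rho q+\sum_{\ell\ne q}\ell^{-2}\le\frac\rho q+\theta. \tag{15}$$

We claim that

$$\theta<0.1107\ \text{ if }p=3,\qquad p\theta\le3/7\ \text{ if }p\ge5. \tag{16}$$

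Let 1+Θ_p be the product of 1 + 1/(l(l−1)) over all primes l ≥ p. The product over all primes is ζ(2)ζ(3)/ζ(6) = 1.943596…. Hence

$$\Theta_5<0.1107,\quad\Theta_7<0.0578,\quad\Theta_{11}<0.0332,\quad\Theta_{13}<0.0239,\quad\Theta_{19}<\Theta_{17}<0.0174.$$

This proves (16) for p = 3 and for 7 ≤ p ≤ 19.

For p ≥ 23, each block of six consecutive integers from p onwards contains at most two primes. So

$$\sum_{l\ge p}\frac1{l(l-1)}\le\sum_{j\ge0}\frac2{(p+6j-4)(p+6j+2)}=\frac1{3(p-4)}.$$

It follows that Θ_p ≤ 1/(3p−13) ≤ 3/(7p).

For p = 5 we have Σℓ^{−2} < π²/9 − 1 < 0.1, so (15) forces q ∈ {5,7}. Then θ ≤ (42/43)(1+Θ₅) − 1 < 3/35. This proves (16).

For p ≥ 5, (15) and (16) now give ρ ≥ κ(4/7 − 2ξ). In particular κ ≤ 2.

### Step 3: Every element of A is divisible by q

Suppose that the set I of nonzero classes modulo q meeting A is nonempty. For i ∈ I, define:

- α_i, the density of A among the odd residues in class i;
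- β_i, the density of B among the even residues in class i;
- h_i, the maximum of h on the elements of A in class i.

By (12),

$$\sum_{i\in I}(\alpha_i-\beta_i)\ge\kappa-\rho-O(\xi)\ge-O(\xi). \tag{17}$$

The mean of 1/h − 1 over the odd residues in class i is θ. Markov's inequality gives

$$\alpha_i\le\theta h_i/(1-h_i). \tag{18}$$

Take x ∈ A in class i with h(x) = h_i. Among the odd multiples y of q, a proportion at least h_i − (1−ρ) lie in A and satisfy gcd(x,y,n) = 1. Hence

$$\beta_i\ge h_i-(1-\rho)-O(\xi). \tag{19}$$

Suppose p ≥ 5 and h_i ≥ 5/9. Then

$$\alpha_i-\beta_i\le\frac{3h_i}{7p(1-h_i)}-h_i+\frac37+O(\xi).$$

The main term on the right is convex in h_i. At h_i = 5/9 it is at most −5/252. At the upper endpoint in (14) it is at most −1/35 + O(ξ). So α_i − β_i ≤ −1/60.

Delete all such classes from I. Inequality (17) remains true, and it also shows that not every class is deleted. The remaining classes satisfy α_i ≤ 27h_i/(28p), by (16) and (18).

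If p = 3, delete nothing. There are at most two classes, and each has α_i ≤ h_i/3 by (14), (16) and (18).

Let τ be the largest remaining h_i. In both cases Σα_i ≤ (27/28)κτ. Insert this in (17), together with (19) for a class attaining τ. After rearranging we get

$$(\kappa-1)(1-\tau)+\kappa\tau/28\le O(\xi).$$

This is impossible, because τ ≫ 1/log n by (14).

So A consists of odd multiples of q, of which there are n/(2q) ≤ M. By (12), |B| ≤ M^{2/3}, and A omits at most M^{2/3} odd multiples of q.

### Step 4: Every odd element of X is divisible by q

Suppose x ∈ X is odd and q ∤ x. By symmetry we may assume x < n/2. There are ≫ M/log n primes l ∤ n with ql < n/2. Each gives a coprime partition (x, ql, n−x−ql). By Step 3, all but O(M^{2/3}) of these have every part in X, and so are exceptional.

By Lemma 2.1(b), all but n^{o(1)} of these exceptional partitions have x = n−eb and e | ql, where b is a proper divisor of n. Here e > 1, because n−x > n/2 ≥ b. Also q ∤ e, because q ∤ n−x. Thus e = l, and l divides n−x. There are only O(log n) such primes l, a contradiction.

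### Step 5: Two more subgroups are needed

By Step 4, the covering contains P_x for every odd x < n/2 with q ∤ x. The number of these subgroups is

$$\frac n4\Big(1-\frac1q\Big)\ge\frac n4\Big(1-\frac1p\Big).$$

Let l = O(log n) be the least prime not dividing n. None of these subgroups covers any of the types (n), (2,n−2), (q,n−q), (2l,n−2l). Suppose a single proper subgroup H covers all four. Since H contains an n-cycle, which is an odd permutation, H is transitive and does not contain A_n.

Suppose H has blocks of size b, where 1 < b < n. Apply the description of cells in Lemma 2.1 to the second and third types. It gives 2 ∈ {b, n/b} and q ∈ {b, n/b}. Then n = 2q, contradicting q ≤ 2n^{2/3}.

Suppose H is primitive. The (n−2l)-th power of an element of the fourth type is nontrivial and moves only 2l = O(log n) points. But a primitive group not containing A_n has minimal degree ≫ √n [4, Theorems 5.3A and 5.4A]. This is again a contradiction.

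So the covering has at least two further members, and γ(S_n) ≥ (n/4)(1−1/p) + 2. ∎
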